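\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ThmLetter}{Theorem}
\renewcommand{\theThmLetter}{\Alph{ThmLetter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\wun}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
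\newcommand{\Qst}{Q_{\mathrm{st}}}
\newcommand{\lbr}[2]{[#1\,{}_\lambda\,#2]}

\title[Partial reductions by exchange of roots]{Partial reductions of affine $\W$-algebras\\ by exchange of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fasquel, Fehily, Fursman and Nakatsuka that the affine $\W$-algebras of $\sll_4$ are connected by partial Hamiltonian reductions, at all levels and with vanishing of the other cohomology groups. The main step is an explicit automorphism which exchanges one constraint of a BRST complex for another. The same argument applies in higher rank.
\end{abstract}

\maketitle

\section{Introduction}

A nilpotent orbit in a simple Lie algebra $\g$ and a level $\kk\in\C$ determine an affine $\W$-algebra, the quantum Hamiltonian reduction of the affine vertex algebra $\V^\kk(\g)$ \cite{FF90,KRW03}. When one orbit lies in the closure of another, one expects to reach the second $\W$-algebra from the first by imposing a few more constraints. Madsen--Ragoucy \cite{MR97} gave the first such \emph{partial reductions}, for hook-type orbits. Further examples in small rank were found in \cite{CFLN}, and Fasquel--Fehily--Fursman--Nakatsuka \cite{FFFN} completed the picture for $\sll_4$.

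The proof in \cite{FFFN} compares screening operators at generic levels. To reach all levels it relies on the OPEs of the $\W$-algebras and on case-by-case computations of cocycles, with separate normalisations at several exceptional levels. The method of screening operators has since been extended to orbits of height two \cite{FKN}, at all levels for some families including type $A$, and to all adjacent orbits in type $A$ at generic levels \cite{FN}. Genra--Juillard \cite{GJ25} work at all levels, under a condition on the gradings which covers three of the four reductions below. They pass to arc spaces of Slodowy slices and prove a convergence theorem for the Li filtration. Butson--Nair \cite{BN} take another geometric route, through localisation and the deformation theory of vertex algebras.

\subsection*{Main results}
We label the $\W$-algebras of $\sll_4$ by partitions. The algebras $\W^\kk(2,1,1)$ and $\W^\kk(2,2)$ contain affine $\sll_2$-currents $e,h,f$. In addition, $\W^\kk(2,1,1)$ has two positively charged generators $v_1^+,v_2^+$ of weight $3/2$, and $\W^\kk(3,1)$ has one, $v^+$, of weight $2$. The reductions $\HH_{[2]}$ and $\HH_{[2,1]}$ of \cite{FFFN} are obtained by tensoring with one or two $bc$-systems and taking cohomology for the zero mode of
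\begin{equation}\label{eq:charges}
(G+\wun)\varphi^*\quad(G=e\text{ or }v^+),\qquad\text{respectively}\qquad (v_1^++\wun)\varphi_1^*+v_2^+\varphi_2^*.
\end{equation}
Our purpose is to reprove the main theorem of that paper.

\begin{ThmLetter}[{\cite[Theorem A]{FFFN}}]\label{thm:A}
For every $\kk\in\C$ there are isomorphisms of vertex algebras
\begin{align*}
(1)\quad&\HH^n_{[2,1]}(\W^\kk(2,1,1))\simeq\delta_{n,0}\W^\kk(3,1),&
(2)\quad&\HH^n_{[2]}(\W^\kk(3,1))\simeq\delta_{n,0}\W^\kk(4),\\
(3)\quad&\HH^n_{[2]}(\W^\kk(2,1,1))\simeq\delta_{n,0}\W^\kk(2,2),&
(4)\quad&\HH^n_{[2]}(\W^\kk(2,2))\simeq\delta_{n,0}\W^\kk(3,1).
\end{align*}
\end{ThmLetter}

The proof has two steps. First, a partial reduction is a single reduction of $\V^\kk(\g)$ along a larger nilpotent subalgebra (Proposition~\ref{prop:stages}). In cases (1) and (2), this subalgebra is the one that defines the target $\W$-algebra. In cases (3) and (4), it differs from that one by a single basis vector. Second, this vector can be exchanged: once a free field complex with cohomology $\C$ is added, the two BRST complexes become \emph{isomorphic} (Proposition~\ref{prop:exchange}).

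The only structural result we use is the basic theorem of Kac--Wakimoto on the complex defining a $\W$-algebra (Theorem~\ref{thm:KW}). We need no OPEs of $\W$-algebras, screening operators, geometry or spectral sequences, and no level is exceptional.

Several of the ideas have precedents. The double complex in the first step is that of \cite{MR97}, also used in \cite{GJ25}, and we remove contractible pairs from it as in \cite{dBT,KW04}. The second step is modelled on the exchange of roots for Whittaker models \cite{GRS,GGS17}, and on the change of Lagrangian subspace for $\W$-algebras \cite{GG02,AKM15,GJ25}. Our automorphism combines a rank one version of the untwisting of semi-regular bimodules \cite{Ara14,ACL19} with the Fourier transform of a $\beta\gamma$-system. Both are applied to screening operators in \cite{FFFN}. What we add is the observation that they can be applied to the BRST charge itself, where they give an isomorphism of complexes at every level.

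Neither step depends on the rank, and we obtain the following with little extra work.

\begin{ThmLetter}\label{thm:B}
Let $(f_1,\Gamma_1)$ and $(f_2,\Gamma_2)$ be good pairs in a simple Lie algebra $\g$, as in \S\ref{sec:prelim}, and let $\g=\bigoplus\g_{i,j}$ be the joint grading. Suppose that $f_2-f_1\in\g_{0,-1}$ and that $\g_{i,0}=\g_{0,i}=0$ for $i\geq2$. Let $\fa$ be the centraliser of $f_1$ in $\g_{0,1}$ and let $\chi=(f_2,\cdot)$. Then, for every $\kk\in\C$, the partial reduction \eqref{eq:partial} satisfies
\[
\HH^n_{\fa,\chi}(\W^\kk(\g,f_1))\simeq\delta_{n,0}\W^\kk(\g,f_2).
\]
\end{ThmLetter}

These hypotheses are due to Fasquel--Nakatsuka, who prove the isomorphism for $n=0$ and generic $\kk$ \cite[Theorem 1.1]{FN}. They also show that the hypotheses can be met for any two adjacent orbits of $\sll_N$ \cite[\S6]{FN}. Those reductions therefore hold at all levels.

\subsection*{Organization of the paper}
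Section~\ref{sec:prelim} fixes the conventions. The two steps are carried out in Sections~\ref{sec:stages} and~\ref{sec:exchange}, and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:sl4}. Section~\ref{sec:higher} proves Theorem~\ref{thm:B} and is not needed for Theorem~\ref{thm:A}.

\section{Preliminary}\label{sec:prelim}

Let $\g=\n_-\oplus\mathfrak h\oplus\n_+$ be a simple Lie algebra with normalised invariant form $(\cdot,\cdot)$, and fix $\kk\in\C$. We write $\lbr{A}{B}=\sum_{j\geq0}\frac{\lambda^j}{j!}A_{(j)}B$. Products are normally ordered and nested from the right. A \emph{dg vertex algebra} is a $\Z$-graded vertex superalgebra with an odd derivation of degree one and square zero.

Let $\n\subset\n_+$ be a subalgebra with basis $\{e_i\}$. Its ghost system $\Lambda(\n)$ is freely generated by odd fields $\varphi_a$ ($a\in\n$) of degree $-1$ and $\varphi^\xi$ ($\xi\in\n^*$) of degree $1$, linear in $a$ and $\xi$. The only non-zero bracket between them is $\lbr{\varphi_a}{\varphi^\xi}=\xi(a)\wun$. We write $\varphi^i$ for the fields attached to the dual basis. For a linear form $\chi$ on $\n$, or on a larger space, put
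\[
\Qst(\n)=\sum_i e_i\varphi^i-\frac12\sum_{i,j}\varphi^i\varphi^j\varphi_{[e_i,e_j]},\qquad
Q(\n,\chi)=\Qst(\n)+\varphi^{\chi|_\n}.
\]
If $\chi([\n,\n])=0$, the zero mode $d=Q(\n,\chi)_{(0)}$ is the usual BRST differential. It makes
\[
C(\n,\chi)=\V^\kk(\g)\otimes\Lambda(\n)
\]
a dg vertex algebra. To an element $y\in\n_+$ normalising $\n$ we attach the current
\begin{equation}\label{eq:hat}
\widehat y=y+\sum_i\varphi_{[y,e_i]}\varphi^i\ \in\ \V^\kk(\g)\otimes\Lambda(\n).
\end{equation}

\begin{lemma}\label{lem:wick}
Let $y,z\in\n_+$ normalise $\n$, and let $u\in\g$, $a\in\n$, $\xi\in\n^*$.
\begin{enumerate}
\item $Q(\n,\chi)_{(0)}\varphi_a=\widehat a+\chi(a)\wun$.
\item $\lbr{\widehat y}{u}=[y,u]+\kk(y,u)\lambda\wun$, $\ \lbr{\widehat y}{\varphi_a}=\varphi_{[y,a]}$ and $\lbr{\widehat y}{\varphi^\xi}=-\varphi^{\xi\circ\ad y}$.
\item $\lbr{\widehat y}{\Qst(\n)}=0$. Moreover $\lbr{\widehat y}{\widehat z}=0$ if $[y,z]=0$.
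\item Let $\fa\subset\n_+$ be an abelian subalgebra normalising $\n$, with $\fa\cap\n=0$. If $\{a_j\}$ is a basis of $\fa$ with dual ghosts $\varphi^{a_j}$, then
$\Qst(\n\oplus\fa)=\Qst(\n)+\sum_j\widehat a_j\varphi^{a_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from Wick's theorem, and (4) follows by collecting the terms of $\Qst(\n\oplus\fa)$ which contain some $\varphi^{a_j}$. By (2), the derivation $\widehat y_{(0)}$ acts on the generators through the natural action of $y$ on $\g$, $\n$ and $\n^*$. It kills $\Qst(\n)$ and $\widehat z$, which are built from $y$-invariant tensors. By Wick's theorem, the only other terms in (3) are double poles, whose coefficients are multiples of $(y,w)$ and $\tr_\n(\ad y\ad w)$ with $w=e_i$ or $w=z$. These vanish because $y,w\in\n_+$.
\end{proof}

We also use the following form of the exactness of the Koszul complex.

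\begin{lemma}\label{lem:koszul}
If $L$ is an acyclic dg Lie superalgebra, then $\HH(U(L))=\C$.
\end{lemma}

\begin{proof}
Symmetrisation $S(L)\to U(L)$ is an isomorphism of complexes, and $\HH(S(L))=S(\HH(L))$ in characteristic zero.
\end{proof}

In this paper a \emph{good pair} $(f,\Gamma)$ consists of a $\Z$-grading $\Gamma\colon\g=\bigoplus\g_j$, defined by an element of $\mathfrak h$ and with $\m:=\g_{>0}\subset\n_+$, and an element $f\in\g_{-1}$ whose centraliser $\g^f$ lies in $\g_{\leq0}$. The associated $\W$-algebra is
\[
\W^\kk(\g,f)=\HH^0(C),\qquad C=C(\m,(f,\cdot)).
\]
For $a\in\g_{\leq0}$, define $\widehat a\in C$ by \eqref{eq:hat} with $\n=\m$, projecting $[a,e_i]$ to $\m$ along $\g_{\leq0}$.

\begin{theorem}[{\cite[Theorem 4.1 and its proof]{KW04}; see also \cite[\S5]{DK06}}]\label{thm:KW}
For every $\kk$, the fields $\widehat a$ $(a\in\g_{\leq0})$ and $\varphi^\xi$ $(\xi\in\m^*)$ freely generate a $d$-stable vertex subalgebra $C_-\subset C$. The inclusion is a quasi-isomorphism, and $\HH^n(C_-)=0$ for $n\neq0$. The algebra $\W^\kk(\g,f)$ is freely generated by fields indexed by a homogeneous basis of $\g^f$, the field attached to $a\in\g_0^f$ being $\widehat a$.
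\end{theorem}

Since $C_-$ has no terms of negative degree, we may regard $\W^\kk(\g,f)$ as the subalgebra of cocycles in $C_-^0$.

\section{Partial reductions in one step}\label{sec:stages}

Fix a good pair $(f,\Gamma)$ and write $\W=\W^\kk(\g,f)$. Let $\fa\subset\g_0^f\cap\n_+$ be an abelian subalgebra with basis $\{a_j\}$. Put $\n=\m\oplus\fa$, and let $\chi$ be a linear form on $\n$ which agrees with $(f,\cdot)$ on $\m$. Then $\chi([\n,\n])=0$, because $f\in\g_{-1}$ commutes with $\fa$. The currents $\widehat a_j$ lie in $\W$ and commute with each other by Lemma~\ref{lem:wick}(3). We define the \emph{partial reduction}
\begin{equation}\label{eq:partial}
\HH_{\fa,\chi}(\W)=\HH\big(\W\otimes\Lambda(\fa),d''\big),\qquad
d''=\Big(\sum_j(\widehat a_j+\chi(a_j)\wun)\varphi^{a_j}\Big)_{(0)}.
\end{equation}

\begin{proposition}\label{prop:stages}
There is an isomorphism $\HH_{\fa,\chi}(\W)\simeq\HH(C(\n,\chi))$ of graded vertex superalgebras.
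\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wick}(4), $C(\n,\chi)=C\otimes\Lambda(\fa)$ with differential $d=d'+d''$, where $d'$ is the differential of $C$. Since $\widehat a_j\in\W\subset C_-^0$, we have inclusions of dg vertex algebras
\[
A:=\W\otimes\Lambda(\fa)\ \subset\ B:=C_-\otimes\Lambda(\fa)\ \subset\ C(\n,\chi),
\]
and $d=d''$ on $A$. We show that both are quasi-isomorphisms.

Grade $B/A=(C_-/\W)\otimes\Lambda(\fa)$ by the degree $q\geq0$ in the first factor. The map $d''$ preserves $q$, while $d'$ raises it by one and is exact by Theorem~\ref{thm:KW}. Let $c=c_0+\dots+c_q$ be a $d$-cocycle. Then $d'c_q=0$, so $c_q=d'b$ with $b$ of degree $q-1$, where $b=0$ if $q=0$. The cocycle $c-db$ has components only in degrees less than $q$. By induction $c$ is exact, so $B/A$ is acyclic.

For the second inclusion, put $\widetilde a=d\varphi_a$ for $a\in\m$. By Lemma~\ref{lem:wick}(1) and (2), $\widetilde a$ is the sum of $a$ and an element of $\Lambda(\n)$, and $\lbr{\widetilde a}{\varphi_b}=\varphi_{[a,b]}$. Applying $d$ gives $\lbr{\widetilde a}{\widetilde b}=\widetilde{[a,b]}$. Hence the modes $(\varphi_a)_{(-j)}$ and $\widetilde a_{(-j)}$, for $a\in\m$ and $j\geq1$, span a dg Lie superalgebra $L$ with differential $[d,\cdot]$. It is acyclic, since $[d,\cdot]$ maps the first family bijectively onto the second. The action map
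\begin{equation}\label{eq:pbw}
U(L)\otimes B\longrightarrow C(\n,\chi)
\end{equation}
is a morphism of complexes.

To see that it is bijective, filter $C(\n,\chi)$ by the PBW filtration of $\V^\kk(\g)$. The associated graded space is $S(t^{-1}\g[t^{-1}])\otimes\Lambda(\n)$. On it, both $\widetilde a_{(-j)}$ ($a\in\m$) and $\widehat a_{(-j)}$ ($a\in\g_{\leq0}$) act as multiplication by $at^{-j}$. Each ghost creation operator of $\Lambda(\n)$ occurs exactly once among the generators of $L$ and $B$. So \eqref{eq:pbw} sends the product of the monomial bases of $U(L)$ and $B$ to vectors whose symbols form, up to sign, the monomial basis of the graded space. Thus \eqref{eq:pbw} is bijective. By Lemma~\ref{lem:koszul} and the K\"unneth formula, $B\subset C(\n,\chi)$ is a quasi-isomorphism.
\end{proof}

\section{Exchange of roots}\label{sec:exchange}

\begin{proposition}\label{prop:exchange}
Let $\fu=\fc\oplus\C x\oplus\C y$ be a subalgebra of $\n_+$, and let $\chi\in\fu^*$ satisfy
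\begin{equation}\label{eq:exchange}
[\fu,\fu]\subset\fc,\qquad\chi([\fu,\fc])=0,\qquad\chi([y,x])=1.
\end{equation}
Then $\HH(C(\fc\oplus\C x,\chi))\simeq\HH(C(\fc\oplus\C y,\chi))$ as graded vertex superalgebras.
\end{proposition}

\begin{proof}
Put $\n=\fc\oplus\C x$. Let $x^*,y^*\in(\fu/\fc)^*$ be dual to $x,y$, and denote their ghosts by $\varphi^x,\varphi^y$. Let $\mathcal A$ be the $\beta\gamma$-system, placed in degree zero, with $\lbr{\beta}{\gamma}=\wun$.

Give $K=\mathcal A\otimes\Lambda(\C y)$ the differential $((\beta+\chi(y)\wun)\varphi^y)_{(0)}$. It sends $\varphi_y\mapsto\beta+\chi(y)\wun$ and $\gamma\mapsto\varphi^y$. The negative modes of these four fields span an acyclic abelian dg Lie superalgebra whose enveloping algebra is $K$, so $\HH(K)=\C$ by Lemma~\ref{lem:koszul}. Therefore $C(\n,\chi)$ has the same cohomology as
\[
C(\n,\chi)\otimes K=\V^\kk(\g)\otimes\Lambda(\fu)\otimes\mathcal A,
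\]
whose differential is the zero mode of
\[
Q=\Qst(\n)+\varphi^{\chi|_\n}+(\beta+\chi(y)\wun)\varphi^y.
\]

Let $\widehat y\in C(\n,\chi)$ be as in \eqref{eq:hat}, and consider the even derivation of degree zero
\[
D=-(\gamma\,\widehat y)_{(0)}=-\sum_{j\in\Z}\gamma_{(-j-1)}\widehat y_{(j)}.
\]
It kills $\gamma$, $\varphi_y$ and $\varphi^y$. By Lemma~\ref{lem:wick}(3) it also kills $\widehat y$ and $\Qst(\n)$. By Lemma~\ref{lem:wick}(2), its values on the remaining generators are
\begin{gather*}
D\beta=\widehat y,\qquad Du=-\gamma[y,u]-\kk(y,u)\partial\gamma,\\
D\varphi_a=-\gamma\varphi_{[y,a]},\qquad D\varphi^\xi=\gamma\varphi^{\xi\circ\ad y},
\end{gather*}
where $u\in\g$, $a\in\n$ and $\xi\in\n^*$. As $\ad y$ is nilpotent, each generator is killed by a power of $D$. By the Leibniz rule $D$ is locally nilpotent, so $\mathrm e^D$ is an automorphism of the vertex superalgebra.

By \eqref{eq:exchange}, we have $\chi\circ\ad y=x^*$ and $x^*\circ\ad y=0$ on $\n$. Hence
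\[
\mathrm e^D\Qst(\n)=\Qst(\n),\qquad
\mathrm e^D\varphi^{\chi|_\n}=\varphi^{\chi|_\n}+\gamma\varphi^x,\qquad
\mathrm e^D\beta=\beta+\widehat y.
\]
Since $\Qst(\n)+\widehat y\varphi^y=\Qst(\fu)$ by Lemma~\ref{lem:wick}(4), we obtain
\begin{equation}\label{eq:symmetric}
\mathrm e^DQ=Q(\fu,\chi)+\gamma\varphi^x+\beta\varphi^y.
\end{equation}
So $\HH(C(\fc\oplus\C x,\chi))$ is the cohomology of $\V^\kk(\g)\otimes\Lambda(\fu)\otimes\mathcal A$ for the zero mode of \eqref{eq:symmetric}.

The pair $(y,-x)$ also satisfies \eqref{eq:exchange}. The same argument shows that $\HH(C(\fc\oplus\C y,\chi))$ is the cohomology of the same algebra for the zero mode of
\[
Q(\fu,\chi)+\gamma\varphi^y-\beta\varphi^x.
\]
The automorphism $\beta\mapsto-\gamma$, $\gamma\mapsto\beta$ of $\mathcal A$ takes this element to \eqref{eq:symmetric}.
\end{proof}

\section{\texorpdfstring{Partial reductions for $\sll_4$}{Partial reductions for sl4}}\label{sec:sl4}

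Let $\g=\sll_4$, with $(a,b)=\tr(ab)$, matrix units $E_{ij}$, and $\n_+$ the strictly upper triangular matrices. Let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\C^4$. A vector $(p_1,\dots,p_4)$ denotes the grading $\deg E_{ij}=p_i-p_j$. The data for the four cases of Theorem~\ref{thm:A} are in Table~\ref{tab:data}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Case & $f$ & $\Gamma$ & basis of $\fa$ & $f'$ & $\Gamma'$\\\hline
(1) & $E_{21}$ & $(1,0,0,0)$ & $E_{23},\ E_{24}$ & $f+E_{32}$ & $(2,1,0,0)$\\
(2) & $E_{21}+E_{32}$ & $(2,1,0,0)$ & $E_{34}$ & $f+E_{43}$ & $(3,2,1,0)$\\
(3) & $E_{41}$ & $(1,1,1,0)$ & $E_{23}$ & $f+E_{32}$ & $(1,1,0,0)$\\
(4) & $E_{31}+E_{42}$ & $(1,1,0,0)$ & $E_{12}+E_{34}$ & $f+E_{21}$ & $(2,1,1,0)$\\\hline
\end{tabular}
\medskip
\caption{The source $(f,\Gamma)$, the constraints $\fa$ and the target $(f',\Gamma')$.}\label{tab:data}
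\end{table}

The pairs $(f,\Gamma)$ and $(f',\Gamma')$ come from pyramids \cite{EK05} of the required shapes, so they are good. For $f'$ in case (4), use the homogeneous basis $\epsilon_1,\epsilon_2+\epsilon_3,\epsilon_3,\epsilon_4$, in which $f'$ becomes $E_{21}+E_{42}$.

In each row, $\fa$ is an abelian subalgebra of $\g_0^f\cap\n_+$. Put $\chi=(f',\cdot)$. This form agrees with $(f,\cdot)$ on $\m$, since $f'-f\in\g_0$. It takes the value $1$ on the first basis vector of $\fa$, and $0$ on the second in case (1).

Let us check that $\HH_{\fa,\chi}$ is the reduction defined by \eqref{eq:charges}. The pairs $(f,\Gamma)$ are those used in \cite[\S4]{FFFN}. In cases (3) and (4), $\fa$ is the positive root space of the subalgebra $\sll_2\subset\g_0^f$, so $e$ spans $\widehat\fa=\{\widehat a\mid a\in\fa\}$. In cases (1) and (2), $\fa$ is the part of $\g^f$ with positive charge, in the sign convention of \cite[\S4]{FFFN}, and it has Dynkin degree $-1/2$ and $-1$ respectively. By the last sentence of Theorem~\ref{thm:KW}, $\widehat\fa$ is then the whole space of positively charged vectors of Dynkin conformal weight $3/2$, respectively $2$. So $v_1^+,v_2^+$, respectively $v^+$, is a basis of $\widehat\fa$.

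The normalisation of these fields does not matter. Another basis of $\widehat\fa$ amounts to another non-zero form $\chi|_\fa$ in \eqref{eq:partial}. All such forms are conjugate under matrices fixing $(f,\Gamma)$, and these act on $\W^\kk(\g,f)$ by automorphisms. In the four cases one can use $\mathrm{GL}(\C\epsilon_3\oplus\C\epsilon_4)$, $\mathrm{diag}(1,1,1,t)$, $\mathrm{diag}(1,t,1,1)$ and $\mathrm{diag}(t,1,t,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\m'$ be the positive part of $\Gamma'$. By Proposition~\ref{prop:stages}, the partial reduction is $\HH(C(\m\oplus\fa,\chi))$. By Theorem~\ref{thm:KW}, $\HH^n(C(\m',\chi))=\delta_{n,0}\W^\kk(\g,f')$. It remains to pass from $\m\oplus\fa$ to $\m'$.

In cases (1) and (2), $\m\oplus\fa=\m'$.

In case (3), $\m\oplus\fa=\fc\oplus\C x$ and $\m'=\fc\oplus\C y$, where
\[
\fc=\langle E_{14},E_{24},E_{23}\rangle,\qquad x=E_{34},\qquad y=E_{13}.
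\]
The only non-zero brackets among these five matrices are $[y,x]=E_{14}$ and $[E_{23},x]=E_{24}$. As $\chi(E_{14})=1$ and $\chi(E_{24})=0$, condition \eqref{eq:exchange} holds.

In case (4), $\m\oplus\fa=\fc\oplus\C x$ and $\m'=\fc\oplus\C y$, where
\[
\fc=\langle E_{13},E_{14},E_{24},E_{12}+E_{34}\rangle,\qquad x=E_{23},\qquad y=E_{12}.
\]
Here $\fu=\n_+$ and $[\fu,\fu]=\langle E_{13},E_{14},E_{24}\rangle\subset\fc$. The only non-zero values of $\chi([\cdot,\cdot])$ on matrix units are, up to skew-symmetry,
\[
\chi([E_{12},E_{23}])=\chi([E_{23},E_{34}])=1.
\]
They cancel in $\chi([E_{12}+E_{34},E_{23}])$, so \eqref{eq:exchange} holds again.

Proposition~\ref{prop:exchange} concludes both cases.
\end{proof}

\begin{remark}
Each of the orbits $(2,1,1)$ and $(3,1)$ appears in Table~\ref{tab:data} with two different gradings. The $\W$-algebra is known not to depend on this choice \cite{AKM15,GJ25}, and here that also follows from Proposition~\ref{prop:exchange}. For $f=E_{41}$, the exchanges $(x,y)=(E_{34},E_{13})$ and then $(E_{24},E_{12})$ lead from the grading $(1,1,1,0)$ to $(1,0,0,0)$. For $f=E_{21}+E_{42}$, the exchange $(x,y)=(E_{34},E_{23})$ leads from $(2,1,1,0)$ to $(2,1,0,0)$. The remaining identifications are changes of basis of $\C^4$.
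\end{remark}

\section{Partial reductions in higher rank}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\fr=\bigoplus_{i,j>0}\g_{i,j}$. Both gradings have their positive part in $\n_+$, so $\g_{i,j}=0$ when $ij<0$. By the hypotheses, these positive parts are
\[
\m_1=\fr\oplus\g_{1,0},\qquad\m_2=\fr\oplus\g_{0,1},
\]
and $\g_{1,0}$ and $\g_{0,1}$ are abelian. Hence all brackets in $\m_1+\m_2$ lie in $\fr$.

We have $f_1\in\g_{-1,-1}$, and $\chi$ agrees with $(f_1,\cdot)$ on $\m_1$. So the form $\chi([\cdot,\cdot])$ on $\m_1+\m_2$ pairs only $\g_{0,1}$ with $\g_{1,0}$. On these spaces it equals $([f_1,\cdot],\cdot)$. Its kernel in $\g_{0,1}$ is therefore $\fa$, and its kernel in $\g_{1,0}$ is $\g_{1,0}\cap\g^{f_1}=0$.

Choose a basis $x_1,\dots,x_r$ of $\g_{1,0}$ and elements $y_1,\dots,y_r\in\g_{0,1}$ with $\chi([y_i,x_j])=\delta_{i,j}$. Set
\[
\n_j=\fr\oplus\fa\oplus\langle y_1,\dots,y_j,x_{j+1},\dots,x_r\rangle\qquad(0\leq j\leq r).
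\]
Then $\n_0=\m_1\oplus\fa$ and $\n_r=\m_2$. For each $j\geq1$, condition \eqref{eq:exchange} holds with $\fc=\n_{j-1}\cap\n_j$ and $(x,y)=(x_j,y_j)$. Propositions~\ref{prop:stages} and~\ref{prop:exchange} give
\[
\HH_{\fa,\chi}(\W^\kk(\g,f_1))\simeq\HH(C(\n_0,\chi))\simeq\dots\simeq\HH(C(\n_r,\chi)).
\]
By Theorem~\ref{thm:KW}, the last term is $\W^\kk(\g,f_2)$, concentrated in degree zero.
\end{proof}

\end{document}
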